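# Lower critical dimension and crossover exponents for universal scaling far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how the self-similar dynamics of a quenched Bose gas changes with its transverse size $L_T$. For Gaussian initial states with a smooth momentum profile we prove, at any coupling and for all times, that the coherence length in a strip of length $L_L$ is at most of order $\sqrt{L_TL_L}$. A particle-transporting nonthermal fixed point with a single length scale therefore needs $\alpha/\beta\ge2$, which excludes fractional dimensions between one and two. Within nonlinear hydrodynamics we then solve for a two-length fixed point that saturates the bound. It has $\alpha=\beta=1/3$ at fixed width and a parameter-free scaling function, and it gives the finite-size exponents of the crossover in closed form.

## I. Introduction

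Isolated quantum gases far from equilibrium can evolve self-similarly, with exponents that are insensitive to the initial state. In two and three dimensions, simulations and large-$N$ kinetic theory describe a transport of particles to low momenta with occupation exponent $\alpha=d\beta$, correlation exponent $\beta\simeq1/2$ and a power-law tail with exponent $\kappa\simeq d+1$ [1–4]. Recent work on coherence growth concerns the corresponding law $\ell^2\propto t$ and its prefactor [5–7]. Elongated gases are less well understood. A spinor experiment found $\beta\approx0.5$ [8], whereas single-component gases show $\alpha\approx\beta\approx0.1$ [9,10].

Gresista, Zache and Berges [11] approached this problem by simulating a Bose gas on strips of decreasing width. They found that $\alpha/\beta$ falls from two to one while $\beta$ stays near $1/2$, and they introduced a finite-size exponent $\zeta$. They suggested that the crossover might be classified by fractional dimensions. To our knowledge, this suggestion has not been decided, and the crossover exponents have not been derived.

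In this work we first prove a dynamical counterpart of the Mermin–Wagner–Hohenberg theorem [12]. It follows from number conservation and Galilean invariance, and it holds for the full quantum dynamics as well as for the classical field. It shows that scaling with $\alpha/\beta<2$ requires a second length, which grows faster than the coherence length. We then identify such a length in the hydrodynamic regime and compute the exponents, the scaling function and its amplitude. The bound involves no approximation. The explicit solution is exact within an effective theory whose assumptions we list.

Several earlier ideas enter. Two growing lengths are known from the dissipative one-dimensional XY model [13], which is the closest precedent for our picture. The bound uses the principle that symmetric dynamics cannot increase asymmetry [14], and boosts on a torus have been used for equilibrium fluids in Ref. [15]. Conserved fluctuations are known to control relaxation after a quench [16]. Burgers dynamics has been applied to equilibrium sound in one-dimensional Bose gases [17] and to nonthermal fixed points [18]. The velocity statistics of Burgers turbulence that we need are classical [19,20]. What is new here is the bound, its consequences for the exponents, and the resulting fixed point for the momentum distribution.

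## II. Bose gas in a confined geometry

We first specify the dynamics and then the initial states, which fall into the two parameter regimes used in Secs. III and IV. We set $\hbar=k_B=1$.

### A. Field theory and symmetries

The longitudinal coordinate $x$ is periodic with length $L_L$, so longitudinal momenta $p$ are multiples of $\delta=2\pi/L_L$. An index $n$ labels transverse modes, or bands. We treat two theories together.

In the quantum theory, bosons of mass $m$ interact through any stable potential that depends on the longitudinal coordinates only through their differences. Its strength and the transverse confinement are arbitrary. The distribution function is $f_n(t,p)=\langle a^\dagger_{np}a_{np}\rangle$.

In the classical-statistical theory, the field on a torus of size $L_L\times L_T$ obeys

$$
i\partial_t\Psi=\Big(-\frac{\nabla^2}{2m}+g|\Psi|^2\Big)\Psi ,\qquad g>0, \tag{1}
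$$

which has unique global solutions for data of finite energy [21]. Here $f_n(t,p)=\langle|\psi_{np}|^2\rangle$, where $\psi_{np}$ are the normalized Fourier amplitudes.

Both theories conserve the particle number $N$. We write $\bar N=\langle N\rangle$, and $\rho=\bar N/L_L$ for the line density. Both are also Galilean invariant: multiplying the initial field by $e^{i\delta x}$ gives, at every later time,

$$
f_n(t,p)\to f_n(t,p-\delta). \tag{2}
$$

In the quantum theory, the boost changes $H$ into $H+\delta P_{\rm tot}/m+\delta^2N/2m$, and the added terms commute with $H$ and with all occupation numbers. Classically, the boosted solution is $e^{i\delta x-i\delta^2t/2m}\Psi(t,x-\delta t/m,x_T)$.

### B. Initial conditions

The initial state is Gaussian and phase invariant, with independent modes, finite energy and bounded mean occupations $f_n(p)\le f_{\max}$. Define

$$
r_n(p)=\begin{cases}\operatorname{arsinh}\sqrt{f_n(p)}&\text{(quantum)},\\[2pt] \tfrac12\ln f_n(p)&\text{(classical)},\end{cases}
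\qquad
J=4\sum_n\int\frac{dp}{2\pi}\,\big(\partial_pr_n\big)^2 . \tag{3}
$$

In the classical case each band is either strictly positive or empty, and empty bands are omitted. The length $J$ is the Fisher information for boosts per unit length of the system.

Reference [11] uses a box, with $f=\bar f\equiv A/(mg)$ for momenta below $Q$. Section III requires $J<\infty$, so the edge of the box must be rounded, with power-law tails in the classical case. Any fixed rounding suffices and gives the same exponent relations. Section IV also allows a sharp edge.

As $L_T$ is varied at fixed $\bar f$ and $Q$, both $\rho$ and $J$ scale as $L_T^{\,a}$:

1. For $L_T\gg2\pi/Q$, the number of occupied bands is proportional to $L_T$, and $a=1$.
2. For $L_T<2\pi/Q$, only the band $n=0$ is occupied, and $a=0$.

The strictly one-dimensional theory is the third regime of Ref. [11]. It is covered by Sec. III but, being integrable, not by Sec. IV.

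## III. Self-similar scaling below two dimensions

### A. A bound valid at all times

Our first result limits how sharp the momentum distribution can become. For all $t$,

$$
S(t)\equiv\sum_{n,p}\Big(\sqrt{f_n(t,p)}-\sqrt{f_n(t,p-\delta)}\Big)^2\le \pi^2\,b\,\bar N\,\frac{J}{L_L}, \tag{4}
$$

where $b=1+(1+2f_{\max})/\bar N$ tends to one for large systems.

To prove this, let $\Omega$ be the initial density operator, $\Omega'$ its boosted copy and $U$ the time evolution. In the Hilbert–Schmidt norm, Eq. (2) gives

$$
\sqrt{f_n(t,p)}=\|a_{np}U\sqrt\Omega\|,\qquad \sqrt{f_n(t,p-\delta)}=\|a_{np}U\sqrt{\Omega'}\| .
$$

The triangle inequality and $U^\dagger NU=N$ then imply

$$
S(t)\le\sum_{n,p}\big\|a_{np}U\big(\sqrt\Omega-\sqrt{\Omega'}\big)\big\|^2
={\rm Tr}\Big[N\big(\sqrt\Omega-\sqrt{\Omega'}\big)^2\Big]. \tag{5}
$$

Classically, $\Omega$ and $\Omega'$ are the densities of the two initial ensembles with respect to their sum. The norm is the corresponding $L^2$ norm, and $a_{np}U$ becomes multiplication by $\psi_{np}(t)$. Equation (5) is unchanged.

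The right side of Eq. (5) no longer contains the dynamics. Appendix A bounds it for Gaussian states, which completes the proof of Eq. (4).

Two consequences follow. First, any square-summable sequence $\phi_j\ge0$ obeys

$$
2\phi_k^2\le\sum_j|\phi_j^2-\phi_{j-1}^2|\le2\,\|\phi\|\,\Big[\sum_j(\phi_j-\phi_{j-1})^2\Big]^{1/2}.
$$

Taking $\phi=\sqrt{f_n}$ gives $f_n\le\sqrt{\bar NS}$, that is,

$$
f_n(t,p)\le\pi\rho\sqrt{bJL_L}. \tag{6}
$$

The condensate fraction thus never exceeds $\pi\sqrt{bJ/L_L}$. In regime 1 this is of order $\sqrt{L_T/L_L}$.

Second, consider the coherence function $C(x,t)=\bar N^{-1}\sum_{n,p}f_n(t,p)e^{ipx}$. We have

$$
(1-e^{i\delta x})\,C(x,t)=\bar N^{-1}\sum_{n,p}\big[f_n(t,p)-f_n(t,p-\delta)\big]e^{ipx}.
$$

By the Cauchy–Schwarz inequality, the modulus of the right side is at most $2\sqrt{S/\bar N}$. Since $|1-e^{i\delta x}|\ge4|x|/L_L$ for $|x|\le L_L/2$,

$$
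|C(x,t)|\le\frac{\pi}{2}\,\frac{\sqrt{bJL_L}}{|x|}. \tag{7}
$$

The physical reason is that a sample of length $L_L$ defines its rest frame only to a momentum precision $(JL_L)^{-1/2}$. Galilean-invariant dynamics cannot improve this precision. The ensemble-averaged momentum peak therefore cannot become narrower, whatever vortices, solitons or waves are present.

### B. Constraints on the exponents

We extend the finite-size scaling form of Ref. [11] to include the longitudinal size. With $\tau=t/t_0$,

$$
f_0(t,p;L_T,L_L)=\tau^\alpha f_S\big(\tau^\beta p,\ \tau^{-\zeta}L_T,\ \tau^{-\zeta_L}L_L\big). \tag{8}
$$

Here $\tau^{\zeta_L}$, with $\zeta_L\ge\beta>0$, is the scale at which the finite length becomes noticeable. A fixed point with a single longitudinal length has $\zeta_L=\beta$. As usual for particle transport, we require that the scaling region holds a nonvanishing fraction of the particles.

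Let $\tau$ grow with the last two arguments of $f_S$ fixed. The scaling region contains of order $L_L\tau^{-\beta}$ modes, so its particle fraction scales as $\tau^{\alpha-\beta-a\zeta}$. This fraction neither vanishes nor exceeds one, and hence

$$
\alpha=\beta+a\zeta . \tag{9}
$$

Equation (6) gives $\alpha\le a\zeta+(a\zeta+\zeta_L)/2$. Combining the two relations, and defining the effective dimension $d=\alpha/\beta$, we obtain

$$
\boxed{\ \zeta_L\ \ge\ 2\beta-a\zeta\ =\ (3-d)\,\beta\ } \tag{10}
$$

**A particle-transporting fixed point with a single length therefore requires $d\ge2$.** There is no family of such fixed points with dimensions between one and two. Isotropic two-dimensional scaling, with $a=1$ and $\zeta=\zeta_L=\beta$, is the marginal case. At fixed width, where $\zeta=0$, the second length must grow at least as the square of the coherence length.

One further hypothesis turns this into a speed limit. Suppose that at fixed $L_T$ the function $C(x,t)$ is insensitive to the periodic boundary once $L_L\ge vt$, for some finite $v$. We do not prove this causality property. If it holds, Eq. (7) with $L_L=vt$ applies to the infinite system, so that

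$$
\beta\le\tfrac12\qquad\text{for every finite }L_T . \tag{11}
$$

## IV. Crossover to the quasi-one-dimensional fixed point

### A. Hydrodynamic description

To construct a solution with two lengths we use an effective theory. It rests on three assumptions, which we do not derive from the Hamiltonian.

1. Transverse modes break integrability and establish local equilibrium at a temperature $T$. The longitudinal flow is then governed by conservation of number, momentum and energy.
2. At late times the two sound modes decouple, and each obeys a Burgers equation. This is the standard reduction of one-dimensional nonlinear hydrodynamics [22,23].
3. The long-wavelength fluctuations inherited from the initial state are much stronger than thermal ones, so that noise can be neglected in these equations.

Let $P(\rho,e)$ be the pressure and $e$ the internal energy density, both integrated over the cross section. With flow velocity $u$ and sound speed $c$, the linearized Euler equations are diagonalized by

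$$
u_\pm=\tfrac12\Big(u\pm\frac{\delta P}{m\rho c}\Big),\qquad u=u_++u_- .
$$

The heat mode carries no velocity at this order. Expanding the characteristic speeds $u\pm c$ to first order in the amplitude gives

$$
\partial_tu_\pm+(\pm c+Gu_\pm)\,\partial_xu_\pm=\nu\,\partial_x^2u_\pm . \tag{12}
$$

Here $G=1+(\partial\ln c/\partial\ln\rho)$ at fixed entropy per particle, which we take to be positive, and $\nu>0$ is the sound diffusivity. The solution found below has amplitude $t^{-1/3}$ and varies on the scale $t^{2/3}$. Cubic and dispersive terms are then suppressed by powers of $t$, in line with assumption 2.

A slowly flowing gas is a local Galilean boost of the gas at rest. Its coherence function is therefore

$$
C(x,t)=C_{\rm eq}(x)\,\Phi(x,t),\qquad \Phi(x,t)=\Big\langle e^{\,im\int_0^xu(x',t)\,dx'}\Big\rangle . \tag{13}
$$

At large distances $C_{\rm eq}\simeq(\rho_0/\rho)\,e^{-|x|/\ell_{\rm th}}$. Here $\rho_0$ is the quasicondensate density in the band $n=0$, and $\ell_{\rm th}\simeq2\rho/(mT)$. For a cold gas $\rho_0\simeq\rho$.

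On large scales the initial fields $u_\pm$ are white noises. Their intensity is fixed by the variances of conserved quantities, so it is unaffected by the nonperturbative early evolution. It equals

$$
s\equiv\int dx\,\langle u_\pm(x)u_\pm(0)\rangle=\frac{\Sigma_j+\Sigma_P/c^2}{4m^2\rho^2}. \tag{14}
$$

Here $\Sigma_j$ and $\Sigma_P$ are the variances per unit length of the total momentum and of $P_\rho N+P_eE$, with $P_\rho=\partial P/\partial\rho$ and $P_e=\partial P/\partial e$. Their covariance vanishes for profiles that are even in $p$. Assumption 3 reads $s\gg T/(m\rho)$.

For high occupations, Wick's theorem gives both variances. Write $\int_k=\sum_n\int dp/2\pi$, $\mu_0=g\rho/L_T$ and $F(\mathbf r)=\langle\Psi^*(0)\Psi(\mathbf r)\rangle$ at $t=0$. Wick ordering splits the interaction energy into a constant, $2\mu_0\,\delta N$, and a quartic part uncorrelated with all quadratic terms. With kinetic energies $\epsilon_k$, this yields

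$$
\Sigma_j=\int_kp^2f^2,\qquad
\Sigma_P=\int_k\big[P_\rho+P_e(\epsilon_k+2\mu_0)\big]^2f^2+P_e^2g^2L_T\int d^2r\,|F|^4 . \tag{15}
$$

### B. Fixed point and scaling function

Define the two lengths

$$
X(t)=\big(4G^2s\,t^2\big)^{1/3},\qquad
\ell(t)=\frac1m\Big(\frac{G\,t}{4s}\Big)^{1/3}. \tag{16}
$$

The first is the typical distance between sound shocks, and the second is the coherence length. Let $Z$ be the position of the maximum of $B(\eta)-\eta^2$, where $B$ is a standard two-sided Brownian motion.

Appendix B proves the following for Eq. (12) with white-noise data. For every $\nu>0$ and every real $y$,

$$
\lim_{t\to\infty}\Phi\big(y\,\ell(t),t\big)=\big\langle e^{iyZ}\big\rangle^2 . \tag{17}
$$

The same limit holds for all initial data that satisfy the central limit condition stated there.

For $\ell\ll\ell_{\rm th}$, the factor $C_{\rm eq}$ is constant on the scale $\ell$. Lévy's continuity theorem then gives, in the sense of weak convergence,

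$$
f_0(t,p)\simeq2\pi\rho_0\,\ell(t)\,\mathcal F\big(p\,\ell(t)\big),\qquad
\mathcal F(z)=\int dz'\,\chi(z')\,\chi(z-z'), \tag{18}
$$

where $\chi$ is the probability density of $Z$. At fixed width we thus find

$$
\alpha=\beta=\tfrac13 .
$$

The function $\chi$ is Chernoff's density, which is known exactly [19]:

$$
\chi(z)=\tfrac12h(z)h(-z),\qquad
\int dz\,e^{i\lambda z}h(z)=\frac{2^{1/3}}{{\rm Ai}(i\,2^{-1/3}\lambda)} . \tag{19}
$$

Its variance is $0.2636$ [24], and $\ln\chi\sim-\frac23|z|^3$ for large $|z|$ [19]. Hence $\mathcal F$ has variance $0.527$ and $\ln\mathcal F\sim-|z|^3/6$. It contains no adjustable parameter.

This solution realizes the bound of Sec. III. Equation (16) gives $\ell^2=X/(4m^2s)$. For smooth profiles, the Cauchy–Schwarz inequality gives $\rho=-\int_kp\,\partial_pf\le\sqrt{\Sigma_jJ}$. Together with Eq. (14),

$$
\ell^2=\frac{X}{4m^2s}\le JX . \tag{20}
$$

This has the form of Eq. (7), with $X$ in place of $L_L$. The growth exponent of $X$ is $2/3=2\beta$, the smallest value that Eq. (10) permits for the second length.

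The fixed point describes the window

$$
L_T\ll\ell\ll\ell_{\rm th},\qquad \varepsilon\equiv\frac{4\nu t}{X^2}=\frac{\nu}{Gms\,\ell}\ll1,
$$

where $\ell$ must also exceed the healing length. At fixed density, $s$ diverges as $Q\to0$. The window is therefore wide for a cold gas with a long initial correlation length.

### C. Dependence on the transverse size

We now evaluate $s$ for the box of Ref. [11] with $A\gg1$. We take the coupling to be weak and many transverse bands to be thermally populated after local equilibration.

The longitudinal stress of Eq. (1) is $|\partial_x\Psi|^2/m+g|\Psi|^4/2$. When the kinetic energy is shared equally between the two directions, its mean equals the energy density, so $P=e$. Adiabatic compression then gives $P\propto\rho^2$, and hence $G=3/2$ and $mc^2=2e/\rho$.

In both regimes $Q^2/(m\mu_0)=O(1/A)$. To leading order we may therefore drop $\epsilon_k$ and $\Sigma_j$, and set $e=\mu_0\rho$. Using $\int_kf^2=L_T\int d^2r\,|F|^2=\bar f\rho$, Eq. (15) becomes

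$$
\Sigma_P=(4+\gamma)\,\mu_0^2\,\bar f\rho,\qquad
\gamma=\frac{\int d^2r\,|F|^4}{F(0)^2\int d^2r\,|F|^2}.
$$

Since $|F|\le F(0)$, we have $0<\gamma\le1$. In regime 2, $F\propto\sin(Qx)/(Qx)$ and $\gamma=2/3$. Inserting this into Eqs. (14) and (16) gives

$$
s=\frac{(4+\gamma)A}{8m^2L_T},\qquad
\boxed{\ \ell(t,L_T)=\left[\frac{3\,L_T\,t}{(4+\gamma)\,mA}\right]^{1/3}} \tag{21}
$$

The dependence on $QL_T$ enters only through $\gamma$ and changes the prefactor by less than 8%. The viscosity has dropped out.

Following Ref. [11], we now compare systems whose widths scale as $L_T\propto\tau^\zeta$ within one regime. Equations (18) and (21) give a data collapse with

$$
\beta=\frac{1+\zeta}{3},\qquad \alpha=\beta+a\zeta \tag{22}
$$

for **any** choice of $\zeta$, as long as the systems remain inside the scaling window.

In regime 1, the choice $\zeta=1/2$ gives $(\alpha,\beta,\zeta)=(1,\frac12,\frac12)$, the exponents of the two-dimensional fixed point. Equation (18) thus has the two-dimensional finite-size scaling form, and it gives that form explicitly for small $L_T/\sqrt t$.

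As $\zeta$ runs from $0$ to $1/2$, the ratio

$$
\frac\alpha\beta=\frac{1+4\zeta}{1+\zeta}
$$

takes every value between one and two. All these apparent fractional dimensions describe the same solution, with the same function $\mathcal F$. They differ only in which widths are compared at which times.

## V. Discussion and conclusions

The exponents far from equilibrium are constrained by a lower critical dimension. Particle transport with a single length requires $\alpha/\beta\ge2$, at any interaction strength. Below this value a second length is unavoidable. In the hydrodynamic regime it is the shock spacing, and the crossover ends in a fixed point with $\alpha=\beta=1/3$.

The sum rule (9) accounts for the two data collapses shown in Ref. [11]. At reference width $32$, in regime 1, that work reports $(\alpha,\beta,\zeta)=(0.96,0.50,0.50)$, and Eq. (9) gives $\alpha=1.00$. At width $6$, in regime 2, it reports $(0.55,0.52,0.29)$, and Eq. (9) gives $\alpha=0.52$ regardless of $\zeta$. The drop of $\alpha/\beta$ between these cases follows from the way the initial line density depends on $L_T$.

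Equation (22) gives $\beta=0.50$ and $\beta=0.43$ for the two reported values of $\zeta$. The first agrees, although it is equally compatible with two-dimensional dynamics. The second is lower than the fitted value. We do not regard this comparison as a test, because the lattice breaks Galilean invariance and the runs need not lie in the hydrodynamic window. The freedom in $\zeta$ does offer an explanation for the competing minima found in those fits. It also shows that a value of $\beta$ fitted while $L_T$ varies need not equal the exponent at fixed width.

The scaling function $\mathcal F$ has no power-law tail. Equation (13) convolves it with a thermal Lorentzian, which adds a tail proportional to $p^{-2}$. An observed $\kappa\simeq2$ is thus compatible with our solution, without reference to the rule $\kappa=d+1$.

Other damping mechanisms can change $\beta$. If sound is damped linearly at a rate proportional to $|k|^z$, white-noise data give $\langle u^2\rangle\propto t^{-1/z}$ and hence $\beta=1/(2z)$. A viscous stage with $\varepsilon\gg1$ has $\beta=1/4$, and damping proportional to $|k|$ would reach the limit (11). If phase slips are too rare to relax the winding, a second pair of sound modes appears. Appendix B applies to any number of Burgers modes with distinct speeds, so the exponent $1/3$ persists, while $\mathcal F$ becomes a convolution of four Chernoff densities.

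Our results have definite limits. The bound concerns the ensemble-averaged momentum distribution of a continuum gas, and it does not cover a perfectly sharp initial edge. It does not constrain boost-invariant observables such as the spin correlations of Ref. [8]. We have not solved the early stage dominated by vortices or solitons, and we do not explain the exponent near $0.1$ of Refs. [9,10]. A direct test of the hydrodynamic solution would be to measure Eqs. (18) and (21) in a long, cold waveguide of fixed width.

## Appendix A: Overlap of boosted Gaussian states

We bound the right side of Eq. (5). Label the modes by $k=(n,p)$. Let $f_k$ and $r_k$ refer to the initial state, and $f_k'$ and $r_k'$ to its boosted copy. Set

$$
\Delta_k=r_k-r_k',\qquad D=\sum_k\Delta_k^2 .
$$

In the quantum theory, the occupation $\mathsf n$ of one mode has the distribution $w(\mathsf n)=\tanh^{2\mathsf n}r/\cosh^2r$. Summing geometric series gives

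$$
\sum_{\mathsf n}\sqrt{ww'}=\frac1{\cosh\Delta},\qquad
\sum_{\mathsf n}\mathsf n\sqrt{ww'}=\frac{\sqrt{ff'}}{\cosh^2\Delta}. \tag{A1}
$$

Classically, $\mathsf n=|\psi|^2$ has the density $e^{-\mathsf n/f}/f$ and the phase is uniform. The corresponding integrals are $2\sqrt{ff'}/(f+f')$ and $4(ff')^{3/2}/(f+f')^2$. With $r=\frac12\ln f$, these again equal Eq. (A1).

Both states are products over the same modes, and both have mean particle number $\bar N$. With $\mathcal A=\prod_k1/\cosh\Delta_k$, we therefore have

$$
\begin{aligned}
{\rm Tr}\Big[N\big(\sqrt\Omega-\sqrt{\Omega'}\big)^2\Big]
&=2\bar N-2\sum_k\sqrt{f_kf_k'}\,\frac{\mathcal A}{\cosh\Delta_k}\\
&=\sum_k\Big(\sqrt{f_k}-\sqrt{f_k'}\Big)^2+2\sum_k\sqrt{f_kf_k'}\,\Big(1-\frac{\mathcal A}{\cosh\Delta_k}\Big).
\end{aligned} \tag{A2}
$$

In both theories $|d\sqrt f/dr|^2\le1+f_{\max}$, so the first term is at most $(1+f_{\max})D$.

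For the second term, $1/\cosh\Delta\ge1-\Delta^2/2$ implies

$$
1-\frac{\mathcal A}{\cosh\Delta_k}\le\frac{D+\Delta_k^2}{2}.
$$

Since $\sum_k\sqrt{f_kf_k'}\le\bar N$ and $\sqrt{f_kf_k'}\le f_{\max}$, this term is at most $(\bar N+f_{\max})D$. Altogether, Eq. (A2) is bounded by $b\bar ND$.

Finally, the Cauchy–Schwarz inequality on each momentum interval gives

$$
D=\sum_{n,p}\Big(\int_{p-\delta}^{p}dp'\,\partial_{p'}r_n\Big)^2
\le\delta\sum_n\int dp\,(\partial_pr_n)^2=\frac{\pi^2J}{L_L}.
$$

This proves Eq. (4).

## Appendix B: Long-time limit of the coherence function

The characteristics that reach the origin at time $t$ start near $x_\pm=\mp ct$. Define the rescaled initial potentials

$$
B_t^\pm(\eta)=-\frac1{\sqrt{sX}}\int_{x_\pm}^{x_\pm+X\eta}dx\,u_\pm(x,0).
$$

We regard them as elements of the space of continuous functions with $B(\eta)/(1+|\eta|)\to0$ at infinity, with norm $\sup_\eta|B(\eta)|/(1+|\eta|)$.

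Our only condition on the initial data is that $(B_t^+,B_t^-)$ converges in law to two independent standard Brownian motions $(B^+,B^-)$. White noises satisfy this even if they are correlated with each other at equal positions. Each $B_t^\pm$ is then exactly Brownian, so the pair is tight. On any bounded range of $\eta$ the two involve disjoint parts of the noise for large $t$, because $X/(ct)\to0$.

By Skorokhod's representation theorem, we may take the convergence to be almost sure along any sequence $t\to\infty$. We treat one mode and drop the label $\pm$.

In the comoving frame, $Gu$ solves the standard Burgers equation. The definition of $X$ is equivalent to $X^2/2t=G\sqrt{sX}$. The Hopf–Cole formula therefore gives, at the laboratory position $X\xi$,

$$
Gu(X\xi,t)=\frac Xt\Big[\xi-\tfrac12V_t'(\xi)\Big],\qquad
V_t(\xi)=\varepsilon\ln\int d\eta\;e^{[2\xi\eta-\eta^2+B_t(\eta)]/\varepsilon}, \tag{B1}
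$$

with $\varepsilon=4\nu t/X^2\propto t^{-1/3}$. The function $V_t$ is convex.

Let $q=\ell/X\propto t^{-1/3}$, and note that $mX^2/(Gt)=1/q$. The phase accumulated by this mode over the distance $y\ell$ is then

$$
\theta_t\equiv m\int_0^{y\ell}u\,dx=\frac{qy^2}{2}-\frac{V_t(qy)-V_t(0)}{2q}. \tag{B2}
$$

For any $\sigma>0$ and large $t$, we have $|B_t-B|\le\sigma(1+|\eta|)$. We insert these upper and lower bounds into Eq. (B1), apply Laplace's method as $\varepsilon\to0$, and then let $\sigma\to0$. For each $\xi$ this gives

$$
V_t(\xi)\to V(\xi)=\max_\eta\big[2\xi\eta-\eta^2+B(\eta)\big].
$$

At $\xi=0$ the maximizer $Z$ is almost surely unique [25]. Hence $V$ is differentiable there, with $V'(0)=2Z$.

For $y\ne0$ and any fixed $\xi_0>q|y|$, convexity implies

$$
\frac{V_t(0)-V_t(-\xi_0)}{\xi_0}\le\frac{V_t(qy)-V_t(0)}{qy}\le\frac{V_t(\xi_0)-V_t(0)}{\xi_0}.
$$

Letting first $t\to\infty$ and then $\xi_0\to0$, the middle expression converges to $2Z$. By Eq. (B2), $\theta_t\to-yZ$.

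The total phase therefore converges to $-y(Z^++Z^-)$, where $Z^+$ and $Z^-$ are independent and symmetrically distributed. Dominated convergence gives Eq. (17).

## References

[1] A. Piñeiro Orioli, K. Boguslavski and J. Berges, Phys. Rev. D **92**, 025041 (2015).

[2] R. Walz, K. Boguslavski and J. Berges, Phys. Rev. D **97**, 116011 (2018).

[3] I. Chantesana, A. Piñeiro Orioli and T. Gasenzer, Phys. Rev. A **99**, 043620 (2019).

[4] J. Berges, arXiv:2611.37148.

[5] G. Martirosyan *et al.*, arXiv:2410.08204.

[6] J.-C. Liang and B. Chen, arXiv:2605.11895.

[7] Y. Cao, L.-C. Zhao and J. Liu, arXiv:2611.05775.

[8] M. Prüfer *et al.*, Nature **563**, 217 (2018).

[9] S. Erne *et al.*, Nature **563**, 225 (2018).

[10] Q. Liang *et al.*, arXiv:2505.20213.

[11] L. Gresista, T. V. Zache and J. Berges, arXiv:2107.11749.

[12] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); P. C. Hohenberg, Phys. Rev. **158**, 383 (1967).

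[13] T. J. Newman, A. J. Bray and M. A. Moore, Phys. Rev. B **42**, 4514 (1990); A. D. Rutenberg and A. J. Bray, Phys. Rev. Lett. **74**, 3836 (1995).

[14] E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA **49**, 910 (1963); I. Marvian and R. W. Spekkens, Nat. Commun. **5**, 3821 (2014).

[15] A. Sütő, arXiv:1504.06528.

[16] J. Lux, J. Müller, A. Mitra and A. Rosch, Phys. Rev. A **89**, 053608 (2014).

[17] M. Kulkarni and A. Lamacraft, Phys. Rev. A **88**, 021603(R) (2013); M. Arzamasovs, F. Bovo and D. M. Gangardt, Phys. Rev. Lett. **112**, 170602 (2014).

[18] S. Mathey, T. Gasenzer and J. M. Pawlowski, Phys. Rev. A **92**, 023635 (2015).

[19] P. Groeneboom, Probab. Theory Relat. Fields **81**, 79 (1989).

[20] J. M. Burgers, *The Nonlinear Diffusion Equation* (Reidel, 1974); L. Frachebourg and P. A. Martin, J. Fluid Mech. **417**, 323 (2000).

[21] N. Burq, P. Gérard and N. Tzvetkov, Am. J. Math. **126**, 569 (2004).

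[22] H. van Beijeren, Phys. Rev. Lett. **108**, 180601 (2012).

[23] H. Spohn, J. Stat. Phys. **154**, 1191 (2014).

[24] P. Groeneboom and J. A. Wellner, J. Comput. Graph. Stat. **10**, 388 (2001).

[25] J. Kim and D. Pollard, Ann. Statist. **18**, 191 (1990), Lemma 2.6.
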